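\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Balanced static dyonic black rings in 5D Einstein-dilaton gravity with antisymmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static solutions of $5$-dimensional Einstein-dilaton gravity with a $2$-form and a $3$-form field strength. The known static dyonic black rings of this theory require $\alpha\beta=4/3$ for the dilaton couplings and have conical singularities. For every $\alpha\beta>4/3$ we prove the existence of static, asymptotically flat solutions containing dyonic black rings, with non-degenerate horizons and without conical singularities. Any number of concentric rings in two orthogonal planes can be balanced, provided that both planes are occupied or a central black hole is present. Within the Weyl class this proviso is necessary, and the value $\alpha\beta=4/3$ cannot be included. The mass, charges and temperatures are found to leading order and an exact Smarr relation is derived.
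\end{abstract}

\sloppy

\section{Introduction}

A black ring tends to contract. In the vacuum solution of Emparan and Reall \cite{ER2} it is held up by rotation, as are the rings of the black Saturn \cite{EF} and of the orthogonal bi-ring \cite{BI}. The static ring \cite{ER1} needs a conical singularity, and a single electric field does not help: static, asymptotically flat, non-degenerate black holes of Einstein-Maxwell-dilaton gravity are spherical \cite{GIS}. Accordingly, the static charged rings \cite{KL}, Saturns \cite{CMRS} and double rings \cite{SDD} of that theory are singular. Static rings have been balanced by external fields, at the price of asymptotic flatness \cite{KL,YS,HONG}. Asymptotically flat balanced rings were found numerically with a phantom scalar \cite{KKR} and with a charged self-interacting scalar \cite{BHR}.

Yazadjiev \cite{Y} considered two antisymmetric forms with dilaton couplings $\alpha$ and $\beta$. For $\alpha\beta=4/3$ he reduced the static equations to a $\sigma$-model on $SL(2,R)/SO(1,1)\times SL(2,R)/SO(1,1)$ and generated dyonic black rings from the vacuum ring. They inherit its conical singularity. The same relation between the couplings appears in the study of long-range forces by Cremonini, Cveti\v{c}, Pope and Saha \cite{CCPS} (see also \cite{ZHOU}). It is the value at which differently charged extremal black holes exert no force on each other, and beyond it they repel.

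In this paper we show that this repulsion can support non-extremal black rings in the full nonlinear theory. For every $\alpha\beta>4/3$ we obtain regular, static, asymptotically flat dyonic black Saturns with any number of rings, and also solutions all of whose horizons are rings. We determine exactly which arrangements of concentric rings occur in the Weyl class. The symmetries used in \cite{Y} are not available for these couplings, so the solutions are generated by a gluing construction and are not in closed form.

\section{Basic equations and solution generating}

We use the action and the static ansatz of \cite{Y},
\begin{gather}
S={1\over16\pi}\int d^5x\sqrt{-g}\left[R-2(\partial\varphi)^2-{1\over4}e^{-2\alpha\varphi}F^2-{1\over12}e^{-2\beta\varphi}H^2\right],\\
ds^2=-e^{2u}dt^2+e^{-u}h,\quad F=-2d\Phi\wedge dt,\quad H=-2e^{2\beta\varphi}\star(d\Psi\wedge dt).
\end{gather}
Put $(\varphi_*,\Phi_1,\Phi_2)={2\over\sqrt3}(\varphi,\Phi,\Psi)$, $(\alpha_*,\beta_*)={\sqrt3\over2}(\alpha,\beta)$ and
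\begin{gather*}
a_1=(1,\alpha_*),\qquad a_2=(1,-\beta_*),\qquad \xi_I=a_I\cdot(u,\varphi_*),\\
A_I=|a_I|^2,\qquad b=-a_1\cdot a_2={3\over4}\alpha\beta-1 .
\end{gather*}
For arbitrary couplings, the reduced equations of \cite{Y} say that $X=(u,\varphi_*,\Phi_1,\Phi_2)$ is a harmonic map for the target metric
\begin{equation}
G=du^2+d\varphi_*^2-e^{-2\xi_1}d\Phi_1^2-e^{-2\xi_2}d\Phi_2^2
\end{equation}
and that $R(h)_{ij}={3\over2}G(\partial_iX,\partial_jX)$. We take $h$ in the Weyl form \cite{ER1}
\begin{equation}\label{WEYL}
h=e^{2\nu}(d\rho^2+dz^2)+e^{2V_1}d\psi_1^2+e^{2V_2}d\psi_2^2,\qquad V_1+V_2=\ln\rho ,
\end{equation}
where the angles have period $2\pi$ and all functions depend on $(\rho,z)$. Then $V_1,V_2$ are axisymmetric harmonic functions on an auxiliary flat $\mathbb R^3$, on which
\begin{equation}\label{HM}
\Delta(u,\varphi_*)=\sum_Ia_Ie^{-2\xi_I}|\nabla\Phi_I|^2,\qquad \nabla\cdot(e^{-2\xi_I}\nabla\Phi_I)=0 .
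\end{equation}
Define $\gamma[X]$ by the quadrature
\begin{equation}\label{QU}
\gamma_\rho=\rho\,[G(X_\rho,X_\rho)-G(X_z,X_z)],\qquad \gamma_z=2\rho\,G(X_\rho,X_z),
\end{equation}
and define $\gamma[V]$ for a harmonic function in the same way, with target metric $dV^2$. The remaining Einstein equations are solved by
\begin{equation}\label{NU}
\nu=-V_a+\gamma[V_a]+{3\over4}\gamma[X],\qquad a=1\ \text{or}\ 2.
\end{equation}
In any conformal coordinates $(x^1,x^2)$ on the half-plane, with ${\cal D}=\partial_1-i\partial_2$, equations (\ref{HM}) and (\ref{QU}) give
\begin{equation}\label{CONF}
{\cal D}\gamma\;{\cal D}\ln\rho=G({\cal D}X,{\cal D}X),\qquad (\partial_1^2+\partial_2^2)\gamma=-\sum_{k}G(\partial_kX,\partial_kX).
\end{equation}

The horizons correspond to disjoint rods $\Gamma_i=\{\rho=0,\ |z-z_i|\le\kappa_i\}$. We take $N_+$ rods in $z>0$, $N_-$ rods in $z<0$, and possibly a central rod $\Gamma_0$ with $z_0=0$. If the latter is absent we set $\kappa_0=0$ and $U_0=0$. Each rod has prolate coordinates and a Newtonian potential,
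\begin{equation}
z+i\rho=z_i+\kappa_i\cosh(\sigma+i\vartheta),\qquad U_i=\ln\tanh{\sigma\over2}.
\end{equation}
The functions $V_a$ are those of the vacuum solution with the same rods:
\begin{equation}\label{V1}
2V_1=\ln\left(\sqrt{\rho^2+(z-\kappa_0)^2}-z+\kappa_0\right)+U_0-\sum_{z_i>0}U_i+\sum_{z_i<0}U_i .
\end{equation}
Outside the rods, $\partial_{\psi_1}$ vanishes on the upper half of the axis and $\partial_{\psi_2}$ on the lower half. So $\Gamma_0$ is a horizon of topology $S^3$, and the other rods are rings $S^2\times S^1$, with $N_+$ in one plane and $N_-$ in the orthogonal plane.

We call a function near $\Gamma_i$ \emph{even} if it extends smoothly in $(\sigma,\vartheta)$ by even reflection in $\sigma=0$ and $\vartheta=0,\pi$. A smooth axisymmetric solution of (\ref{HM}) on $\mathbb R^3\setminus\bigcup\Gamma_i$ is \emph{admissible} if $\partial^kX=O(R^{-1-k})$ as $R=\sqrt{\rho^2+z^2}\to\infty$, and if near each rod
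\begin{equation}\label{ADM}
u-U_i,\qquad\varphi_*,\qquad e^{-2U_i}(\Phi_I-\Phi_I^{(i)})\qquad\text{are even}
\end{equation}
for some constants $\Phi_I^{(i)}$. Let us check that an admissible map generates a spacetime whose only possible singularities, on and outside the horizons, are conical.

Near any point of $\Gamma_i$, including its ends, one of the $V_a$ has the form $V=U_i/2+\tilde V$ with $\tilde V$ smooth. For a ring it is $V_2$ if $z_i>0$ and $V_1$ if $z_i<0$. Put $\tilde u=u-U_i$ and
\[
\Lambda=\gamma[V]+{3\over4}\gamma[X]-\gamma[U_i],\qquad e^{2\gamma[U_i]}={\sinh^2\sigma\over\sinh^2\sigma+\sin^2\vartheta}.
\]
The first equation (\ref{CONF}) becomes
\begin{equation}\label{LAM}
(\coth\sigma-i\cot\vartheta)\,{\cal D}\Lambda={{\cal D}(\tilde V+{3\over2}\tilde u)\over\sinh\sigma}+\text{smooth terms}.
\end{equation}
Hence $\Lambda$ has bounded gradient and is even away from the ends of the rod, and $\Lambda-\tilde V-{3\over2}\tilde u$ is constant on $\sigma=0$. By the second equation (\ref{CONF}), $\Lambda_{\sigma\sigma}+\Lambda_{\vartheta\vartheta}$ is even also at the ends. These are therefore removable singularities, and $\Lambda$ is even. The metric reads
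\begin{align}
ds^2={}&-e^{2\tilde u}\tanh^2{\sigma\over2}\,dt^2+e^{2\tilde V-\tilde u}d\psi^2\nonumber\\
&+\kappa_i^2(1+\cosh\sigma)^2e^{-2\tilde V-\tilde u}\left[e^{2\Lambda}(d\sigma^2+d\vartheta^2)+\sin^2\vartheta\,d\psi'^2\right],\label{NH}
\end{align}
where $\psi,\psi'$ are the two angles. The surface gravity at $\sigma=0$ is constant and non-zero, so Kruskal coordinates extend the metric smoothly through a non-degenerate horizon. By (\ref{ADM}) the dilaton and the one-forms $(\Phi_I-\Phi_I^{(i)})dt$ extend too, and so do $F$ and $H$.

At infinity, and at the origin when $\Gamma_0$ is absent, we use the conformal coordinates $r_{1,2}=\sqrt{R\mp z}$. Let $\hat V=V_2-\ln r_2$ and $\hat\nu=\nu+{1\over2}\ln 2R$. Both vanish for flat space. Equations (\ref{QU}) and (\ref{NU}) give
\[
|\nabla\hat\nu|\le C(|\nabla\hat V|+\rho|\nabla\hat V|^2+\rho|\nabla X|^2).
\]
We can thus fix the integration constants so that $\hat\nu$ and $\gamma[X]$ vanish at infinity. Then $\hat\nu$, $\hat V$ and $X$ are $O(1/(r_1^2+r_2^2))$ and the solution is asymptotically flat. At the origin $\hat V$ is smooth, and the removable singularity argument shows that $\hat\nu$ is smooth and even in $(r_1,r_2)$.

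On an axis segment where $\partial_{\psi_1}$ vanishes, $X$, $V_2$ and $\nu$ are smooth functions of $(\rho^2,z)$. The cone angle is the constant $2\pi\exp(-\gamma[V_2]-{3\over4}\gamma[X])$. The same holds with $1\leftrightarrow2$, and on the two unbounded segments the angle is $2\pi$. Let $J_i[\,\cdot\,]$ be the axis value of $\gamma[\,\cdot\,]$ just above $\Gamma_i$ minus its value just below. Moving inwards along the two half-axes, we see that the solution is regular everywhere if and only if
\begin{equation}\label{BAL}
{\cal B}_i\equiv J_i[V]+{3\over4}J_i[X]=0\qquad\text{for every ring}.
\end{equation}
In this case we call it \emph{balanced}. The calculation (\ref{LAM}), applied to $\gamma[V]-\gamma[U_i]/4$, gives the first term explicitly:
\begin{equation}\label{TEN}
J_i[V]=\tilde V(0,z_i+\kappa_i)-\tilde V(0,z_i-\kappa_i).
\end{equation}
We can now state the result.

\medskip\noindent
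{\bf Theorem.} {\it Consider the solutions (\ref{WEYL}), (\ref{NU}), (\ref{V1}) generated by admissible maps, with $N_++N_-\ge1$.

(i) Let $\alpha\beta>4/3$. Balanced solutions with a central black hole exist for all $N_\pm$. Balanced solutions without it exist for all $N_+,N_-\ge1$. In both cases every horizon can be taken to carry non-zero electric and magnetic charge.

(ii) If there is no central black hole and $N_+N_-=0$, no solution is balanced, whatever the couplings.

(iii) If $\alpha\beta=4/3$, no solution is balanced.}

\medskip
Part (i) is proved in the next two sections, and parts (ii) and (iii) in Section 5.

\section{A dyonic rod in an external field}

In this section and the next, $b>0$. Define
\begin{equation}
E_1=(a_1/A_1,\,-A_1^{-1/2},\,0),\qquad E_2=(a_2/A_2,\,0,\,-A_2^{-1/2}).
\end{equation}
These vectors describe the far fields of extremal electric and magnetic sources. At $X=0$,
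\begin{equation}\label{NULL}
G(E_1,E_1)=G(E_2,E_2)=0,\qquad G(E_1,E_2)=-{b\over A_1A_2}.
\end{equation}
We introduce a large parameter $L$ and put
\begin{equation}\label{PAR}
\epsilon=L^{-6},\quad\delta=L^{-1/3},\quad\kappa={k\epsilon^2\over L},\quad\kappa\cosh2\theta=\epsilon p,\quad w=\tanh\theta .
\end{equation}
Here $p>0$ is fixed and $k$ ranges over a compact interval of positive numbers. Both $1-w$ and $e^{-2\theta}$ are of order $\epsilon/L$. Constants $C$ and $O$-symbols are uniform in $L$, $k$ and the boundary data. We use the maximum principle, Schauder estimates and Schauder's fixed point theorem as in \cite{GT}.

Consider one rod of half-length $\kappa$, with potential $U$, at the centre of the ball $r\le1$ in $\mathbb R^3$. Fix $I\in\{1,2\}$, $M_0>0$ and $0<\varrho<1$, and let $Y=pE_I$. Let $g$ be an axisymmetric $\mathbb R^4$-valued function on the unit sphere, with mean $\bar g$ and harmonic extension ${\cal H}g$, such that
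\begin{equation}\label{DATA}
|\bar g|\le M_0,\qquad\|g-\bar g\|_{C^{2,1/2}}\le L^{-3/2}.
\end{equation}

\medskip\noindent
{\bf Lemma.} {\it For large $L$ there is a solution $X$ of (\ref{HM}) in the ball minus the rod which satisfies (\ref{ADM}), equals $\epsilon g$ on $r=1$, and carries both charges. On the shell $\varrho\le r\le1$ it is $O(\epsilon)$ in $C^{2,1/2}$, and
\begin{equation}\label{IN}
X=\epsilon\left[{\cal H}g+Y'\left(1-{1\over r}\right)\right]+O(\epsilon^{3/2})
\end{equation}
for a constant vector $Y'=Y+O(\delta^{1/2})$. Its trace on $r=\varrho$ depends continuously on $(g,k)$.}

\medskip
The rod becomes extremal as $L\to\infty$, so the proof needs variables in which the estimates survive this limit. We take $I=1$; the other case follows by exchanging indices. Write
\[
{\bf D}=\partial_\sigma^2+\coth\sigma\,\partial_\sigma+\partial_\vartheta^2+\cot\vartheta\,\partial_\vartheta .
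\]
Equations (\ref{HM}) keep their form with $\Delta$ replaced by ${\bf D}$ and with scalar products taken in $d\sigma^2+d\vartheta^2$. The ball becomes a cylinder of length $O(\ln L)$ with uniformly smooth boundary. A prime on a function denotes $\partial_\sigma$, so that $U'=1/\sinh\sigma$.

Set
\[
n={b\over A_1},\qquad \eta=\xi_2+n\xi_1,\qquad x^\pm=e^{\xi_1}\pm\sqrt{A_1}\,\Phi_1,\qquad j=e^{-2\xi_2}|d\Phi_2|^2 .
\]
Three of the field equations become
\[
{\bf D}x^\pm=e^{-\xi_1}|dx^\pm|^2-be^{\xi_1}j,\qquad{\bf D}\eta=(A_2-nb)j .
\]
We introduce four even unknowns $v=(\tau,s,f,\omega)$ by
\begin{gather}
x^\pm={e^{\zeta^\pm}\pm w\over1\pm we^{\zeta^\pm}},\qquad\zeta^\pm=U+\tau\pm S,\qquad S=e^Us,\label{VAR}\\
\eta=(1+n)U+\epsilon f,\qquad\Phi_2=\epsilon\,[1-W(1+\omega)],\label{VAR2}
\end{gather}
where $K=1-w^2e^{2U}$ and $W=1-K^{2n+1}$. The fractional linear map in (\ref{VAR}) is the $SO(1,1)$ transformation of \cite{Y} for the first field, used here only as a change of variables. With
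\[
\tilde K=(1+we^{\zeta^+})(1-we^{\zeta^-})=1-w^2e^{2U+2\tau}+2we^{U+\tau}\sinh S
\]
we have
\begin{gather*}
e^{\xi_1}={(1-w^2)e^{U+\tilde\xi}\over K},\qquad e^{\tilde\xi}={Ke^\tau\cosh S\over\tilde K},\\
\sqrt{A_1}\,\Phi_1-w={1-w^2\over\tilde K}\left(e^{U+\tau}\sinh S-e^{2U+2\tau}\right).
\end{gather*}
Since $e^U$ is smooth and odd in $\sigma$, condition (\ref{ADM}) holds whenever $v$ is smooth, even and small. Moreover,
\begin{equation}\label{COND}
e^{-2\xi_2}=e^{-2U}\left({1-w^2\over K}\right)^{2n}e^{2m},\qquad m=n\tilde\xi-\epsilon f .
\end{equation}

We have $e^{-2\xi_1}dx^+dx^-=d\zeta^+d\zeta^-/\cosh^2S$ and, at fixed $\Phi_1$, $\partial\zeta^\pm/\partial\xi_1=Z^{\pm1}\cosh S$, where
\[
Z=e^{-S}\,{1+we^{\zeta^+}\over1-we^{\zeta^-}}.
\]
Hence ${\bf D}\zeta^\pm=\pm\tanh S\,|d\zeta^\pm|^2-bjZ^{\pm1}\cosh S$. Noting that $W_U=dW/dU$ is a constant multiple of $e^{2U}K^{2n}$, we obtain the full system in the form
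\begin{align}
{\bf D}\tau={}&2\tanh S\,\langle dU+d\tau,dS\rangle-{b\over2}j(Z+Z^{-1})\cosh S,\label{E1}\\
({\bf D}+2U'\partial_\sigma)s={}&e^{-U}\Big[\tanh S\,(|dU+d\tau|^2+|dS|^2)-SU'^2\nonumber\\
&\qquad-{b\over2}j(Z-Z^{-1})\cosh S\Big],\label{E2}\\
{\bf D}f={}&\epsilon^{-1}(A_2-nb)j,\label{E3}\\
({\bf D}+c\,\partial_\sigma)\omega={}&-2\langle dm,\,d\omega+(1+\omega)\,dW/W\rangle,\label{E4}
\end{align}
where $c=(\ln(W^2/W_U))'$.

\emph{Linear estimates.} Let $|\cdot|_l$ be the $C^{l,1/2}$ norm of the even extension in $(\sigma,\vartheta)$. The function $W_U$ is log-concave in $U$, hence so is its primitive $W$, and therefore $c\ge0$. Every $\sigma$-derivative of $K$ is $O(K)$, and $e^{-2U}W$ is bounded above and below. So $c-2U'$ is smooth and odd with uniformly bounded derivatives.

Regard $\sigma$ as the radius in $\mathbb R^2$ for (\ref{E1}), (\ref{E3}) and in $\mathbb R^4$ for (\ref{E2}), (\ref{E4}), and $\vartheta$ as the polar angle of $S^2$. Each operator ${\cal L}$ on the left is then uniformly elliptic, with uniformly smooth coefficients and no zeroth order term, and the rod is in the interior. Since ${\cal L}\ln\cosh\sigma\ge1$, the Dirichlet problem is uniquely solvable with
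\begin{equation}\label{L1}
|y|_2\le C\left(|y|_{2,\,r=1}+\ln L\;|{\cal L}y|_0\right).
\end{equation}
On $\sigma\ge1$ we have ${\bf D}(\sigma e^{-\sigma})\le-e^{-\sigma}$. This barrier gives
\begin{equation}\label{L2}
|e^\sigma y|_{2,\,\sigma\ge1}\le C\ln L\left(|y|_2+|e^\sigma y|_{2,\,r=1}+|e^\sigma{\bf D}y|_{0,\,\sigma\ge1}\right).
\end{equation}

\emph{Boundary values.} Let $X^0$ be the field with $v=0$. For it,
\[
e^{-\xi_1}=\cosh U-\cosh2\theta\sinh U,\qquad \sqrt{A_1}\,\Phi_1=-e^{\xi_1}\sinh2\theta\sinh U,
\]
and $\Phi_2=\epsilon K^{2n+1}$. Since $U=-(\kappa/r)(1+O(\kappa^2/r^2))$,
\begin{equation}\label{X0}
X^0=-{\epsilon Y\over r}+O\left({\epsilon^2\over r^2}\right),\qquad\sqrt\epsilon\le r\le1,
\end{equation}
with the corresponding bounds for derivatives.

The isometries $(u,\varphi_*)\to(u,\varphi_*)+e$, $\Phi_I\to\exp(a_I\cdot e)\Phi_I+{\rm const}$, with $e\in\mathbb R^2$, act simply transitively and preserve (\ref{ADM}). Let $\Theta$ be the one taking $-\epsilon Y$ to $\epsilon\bar g$. We solve (\ref{E1})--(\ref{E4}) with boundary values $\Theta^{-1}(\epsilon g)=X^0+O(\epsilon L^{-3/2})$ and apply $\Theta$ afterwards. Equation (\ref{VAR}) is equivalent to
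\begin{equation}\label{CAY}
\tanh{\zeta^\pm\over2}=e^{\pm2\theta}\,{x^\pm-1\over x^\pm+1}.
\end{equation}
Thus on $r=1$, where $e^\sigma\approx2/\kappa$, the data satisfy, in $C^{2,1/2}$,
\begin{equation}\label{BV}
\tau+S=O(L^{-1/2}),\qquad e^\sigma(\tau-S),\ f,\ \omega=O(L^{-3/2}).
\end{equation}

\emph{Contraction.} We work in the ball $\|v\|\le\delta$ of the norm
\[
\|v\|=|\tau|_2+|s|_2+|f|_2+\delta^{1/2}|\omega|_2+|e^\sigma(\tau-S)|_{2,\,\sigma\ge1}.
\]
Let $v^\sharp$ solve the linear Dirichlet problems obtained by inserting $v$ on the right of (\ref{E1})--(\ref{E4}).

Since $1-we^U\ge e^{-\sigma}$, the last term of the norm ensures that $(1-we^{\zeta^-})/(1-we^U)=1+O(\|v\|)$ in $C^{2,1/2}$. So $\tilde\xi$ and $m$ are uniformly Lipschitz in $v$ for the norm $|\cdot|_2$, and they vanish at $v=0$. As $n>0$ and $K\ge1-w^2$, equation (\ref{COND}) gives $|j|_0\le C\epsilon^2$. On $\sigma\ge1$ we have $Z=O(L/\epsilon)$ and $Z^{-1}=O(\epsilon/L+e^{-\sigma})$, together with their derivatives. Therefore
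\begin{equation}\label{SRC}
|jZ|_{0,\,\sigma\ge1}\le CL\epsilon,\qquad|e^\sigma jZ^{-1}|_{0,\,\sigma\ge1}\le C\epsilon .
\end{equation}
The Lipschitz constants of these expressions, and of $j$, obey the same bounds multiplied by $\delta^{-1/2}$.

There is no singularity at $\sigma=0$. The factors $U'$ and $W'/W$ occur only multiplied by $e^U$ or by the $\sigma$-derivative of an even function $y$, and $|U'y'|_0\le C|y|_2$. Also $Z\to1/Z$ under $\sigma\to-\sigma$, so $e^{-U}(Z-Z^{-1})$ is a smooth function of $(\sigma^2,\tau,s)$.

The terms of (\ref{E1}), (\ref{E2}) without $j$ are at least quadratic in $(\tau,s)$. Hence the right-hand sides of (\ref{E1})--(\ref{E3}) are $O(L\epsilon)$ at $v=0$ and have Lipschitz constant $C\delta$. That of (\ref{E4}) vanishes at $v=0$ and has Lipschitz constant $C$, which the norm multiplies by $\delta^{1/2}$. For the last term of the norm we use
\begin{align*}
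{\bf D}(\tau^\sharp-S^\sharp)={}&(S-\tanh S)U'^2-\tanh S\left[2U'(\tau-S)'+|d(\tau-S)|^2\right]\\
&-U'^2S^\sharp-bjZ^{-1}\cosh S .
\end{align*}
On $\sigma\ge1$, after multiplication by $e^\sigma$, the right-hand side has Lipschitz constant $C\delta\ln L$, by (\ref{SRC}) and the estimate (\ref{L1}) for $s^\sharp$.

By (\ref{L1}), (\ref{L2}) and (\ref{BV}), the map $v\to v^\sharp$ has Lipschitz constant $C\delta^{1/2}\ln^2L$ and sends $0$ to a point of norm at most $CL^{-1/2}\ln^2L=o(\delta)$. For large $L$ it has a unique fixed point in the ball. Elliptic regularity, applied repeatedly in the order $(\tau,f)$, $s$, $\omega$, shows that $v$ is smooth and even for $r<1$. The uniform bounds, the Arzel\`a--Ascoli theorem and uniqueness in the ball give continuity in $(g,k)$.

\emph{The field on the shell.} By (\ref{VAR2}), (\ref{X0}), (\ref{CAY}) and $\|v\|\le\delta$, we have, after applying $\Theta$,
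\begin{equation}\label{ROUGH}
X=\epsilon\left[\bar g+Y\left(1-{1\over r}\right)\right]+O\left({\epsilon\delta^{1/2}\over r}\right),\qquad\sqrt\epsilon\le r\le1,
\end{equation}
in scale-invariant $C^{2,1/2}$ norms. Equations (\ref{HM}) then give $\Delta X=O(\epsilon^2/r^4)$ in this region.

The function $X-\epsilon[{\cal H}g+Y(1-1/r)]$ vanishes at $r=1$ and is $O(\sqrt{\epsilon\delta})$ at $r=\sqrt\epsilon$. Split it into a part with zero boundary values and a harmonic part. The first is $O(\epsilon^{3/2}/r)$, by the barrier $\epsilon^2(\epsilon^{-1/2}r^{-1}-r^{-2})$. The spherical mean of the second is $1-1/r$ times a constant of size $O(\epsilon\delta^{1/2})$. Its higher multipoles decrease at least as $(\sqrt\epsilon/r)^2$ and contribute $O(\epsilon^{3/2})$ on the shell. This proves (\ref{IN}).

Finally, consider the fluxes $q_I=-{1\over4\pi}\oint e^{-2\xi_I}\partial_r\Phi_I$. Equation (\ref{ROUGH}) gives
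\begin{equation}\label{FLUX}
q_1={\epsilon p\over\sqrt{A_1}}\,(1+o(1)),\qquad q_2=o(\epsilon).
\end{equation}
Evaluated on $\sigma=0$ instead, $q_2$ is the integral of a positive multiple of $1+\omega$. Since $|\omega|\le\delta^{1/2}$, we have $q_2>0$. The lemma is proved.

\section{Balanced dyonic black rings}

For each horizon choose a position $c_i$, a weight $p_i>0$ and a type $I(i)\in\{1,2\}$. The positions are distinct, with $c_0=0$ for the central black hole and $c_i\ne0$ for the rings. We require that for every ring
\begin{equation}\label{KSTAR}
k_i^*\equiv{3b\over A_1A_2}\,c_ip_i\sum_{l:\,I(l)\ne I(i)}p_l\,{{\rm sgn}(c_i-c_l)\over(c_i-c_l)^2}>0 .
\end{equation}
This can be arranged for any positions and weights in both cases of part (i). If there is a central black hole, give it type 1 and give all rings type 2. If there is none and $N_+,N_-\ge1$, give type 1 to the rings with $c_i>0$ and type 2 to the others.

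We shall show that, under (\ref{KSTAR}) and for all large $L$, there is a balanced solution with
\begin{equation}\label{RODS}
z_i=Lc_i,\qquad\kappa_i={k_i\epsilon^2\over L},\qquad k_i=k_i^*+o(1)\quad\text{for the rings}.
\end{equation}
For the central black hole $k_0>0$ is arbitrary and fixed. The method is a nonlinear version of Schwarz's alternating procedure, with the conditions (\ref{BAL}) included in the fixed point problem.

Let $Y_i=p_iE_{I(i)}$ and $M_0=4\max|Y_i|$. Let $d_i$ be the distance from the centre of $\Gamma_i$, and $d=\min d_i$. The number $\varrho\le1/4$ is fixed below. Denote by ${\cal K}$ the closed convex set of collections $(g_i,k_i)$ in which every $g_i$ satisfies (\ref{DATA}) and $k_i^*/2\le k_i\le2k_i^*$ for every ring.

For a point of ${\cal K}$, the lemma gives a solution in each ball $d_i\le1$. Let $\epsilon h_i$ be its trace on $d_i=\varrho$. By (\ref{IN}),
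\begin{equation}\label{TR}
\bar h_i=\bar g_i+Y_i(1-1/\varrho)+o(1),\qquad\sup|h_i-\bar h_i|\le2L^{-3/2}.
\end{equation}

Next we solve (\ref{HM}) in the exterior region $d\ge\varrho$, with boundary values $\epsilon h_i$ and $X\to0$ at infinity. Let ${\cal E}_i$ be the decaying harmonic extension from the single sphere $d_i=\varrho$. The harmonic function with boundary values $h_i$ is $\sum{\cal E}_i\tilde h_i$, where $\tilde h_i=h_i-\sum_{l\ne i}{\cal E}_l\tilde h_l$ on the $i$-th sphere. Near that sphere, ${\cal E}_l$ of bounded data is $O(L^{-1})$ with derivatives $O(L^{-2})$. So this system is solved by iteration, and $\tilde h_i-h_i$ has mean $O(L^{-1})$ and oscillation $O(L^{-2})$.

The nonlinear terms of (\ref{HM}) are quadratic in $\nabla X$. The positive function $\sum_i(\varrho^{-1}d_i^{-1}-{1\over2}d_i^{-2})$ is $O(1/d)$ and has Laplacian at most $-d^{-4}$. Hence the inverse Dirichlet Laplacian maps $O(d^{-4})$ to $O(d^{-1})$ in scale-invariant H\"older norms, uniformly in $L$. The contraction principle gives a solution
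\begin{equation}\label{OUT}
X^{\rm out}=\epsilon\sum_i{\cal E}_i\tilde h_i+O(\epsilon^2/d),
\end{equation}
which depends continuously on the data and has the required decay.

Let $\epsilon g_i^\sharp$ be the trace of $X^{\rm out}$ on $d_i=1$. Equations (\ref{TR}) and (\ref{OUT}) give
\begin{equation}\label{NEW}
\bar g_i^\sharp=\varrho\bar g_i-(1-\varrho)Y_i+o(1),\qquad\|g_i^\sharp-\bar g_i^\sharp\|_{C^{2,1/2}}\le C_0\varrho L^{-3/2}+O(L^{-2}),
\end{equation}
where $C_0$ is an absolute constant. We fix $\varrho$ so that $C_0\varrho\le1/2$. Then $g_i^\sharp$ satisfies (\ref{DATA}) for large $L$.

The jump $J_i[X]$ is the integral of (\ref{QU}) along any semicircle enclosing only $\Gamma_i$. So ${\cal B}_i$ can be defined from $X^{\rm out}$ alone. Let $k_i^\sharp$ be the point of $[k_i^*/2,2k_i^*]$ nearest to
\begin{equation}\label{KNEW}
k_i-c_iL^2\epsilon^{-2}{\cal B}_i .
\end{equation}
The map $(g,k)\to(g^\sharp,k^\sharp)$ sends ${\cal K}$ continuously into itself. Its image is precompact, because the spheres $d_i=1$ lie in the interior of the exterior region. By Schauder's theorem it has a fixed point.

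At the fixed point the inner and outer solutions agree on both boundaries of each shell $\varrho\le d_i\le1$. Both are $O(\epsilon)$ in $C^{2,1/2}$ there, so their difference $y$ obeys $\|y\|\le C\epsilon\|y\|$ and vanishes. They therefore form one admissible map $X$.

It remains to verify (\ref{BAL}). At the fixed point, (\ref{NEW}) gives $\bar g_i=-Y_i+o(1)$, and then (\ref{TR}) gives $\varrho\bar h_i=-Y_i+o(1)$. By (\ref{OUT}),
\[
{L\over\epsilon}X(L\rho,Lz)\longrightarrow-\sum_l{Y_l\over\sqrt{\rho^2+(z-c_l)^2}}
\]
in $C^1$ on compact sets avoiding the points $c_l$. The quadrature (\ref{QU}) is scale invariant. For point sources its self-terms produce no jump, and each pair produces the Curzon value $-4G(Y_i,Y_l)/(c_i-c_l)^2$ on the axis between them. Thus
\[
J_i[X]={\epsilon^2\over L^2}\left[4\sum_{l\ne i}G(Y_i,Y_l){{\rm sgn}(c_i-c_l)\over(c_i-c_l)^2}+o(1)\right].
\]
On the other hand, (\ref{V1}) and (\ref{TEN}) give $J_i[V]=(\kappa_i/z_i)(1+o(1))$. Using (\ref{NULL}) we find
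\begin{equation}
c_iL^2\epsilon^{-2}{\cal B}_i=k_i-k_i^*+o(1).
\end{equation}
The number (\ref{KNEW}) is therefore $k_i^*+o(1)$ and lies inside the interval $[k_i^*/2,2k_i^*]$. The fixed point equation $k_i^\sharp=k_i$ then says that ${\cal B}_i=0$ exactly. This proves (\ref{RODS}) and part (i) of the theorem.

Let us calculate the physical quantities. With the definitions of \cite{Y} and a suitable orientation, the electric and magnetic charges of the $i$-th horizon are
\[
Q_i={1\over8\pi}\oint\star e^{-2\alpha\varphi}F=\sqrt3\,\pi q_1^{(i)},\qquad P_i={1\over8\pi}\oint H=\sqrt3\,\pi q_2^{(i)}.
\]
Both are positive. By (\ref{FLUX}), the one of type $I(i)$ equals $\pi\epsilon p_i\sqrt{3/A_{I(i)}}\,(1+o(1))$ and the other is $o(\epsilon)$. The mass is read off from $u\approx-2M/(3\pi R)$:
\begin{equation}
M={3\pi\epsilon\over2}\sum_i{p_i\over A_{I(i)}}\,(1+o(1)).
\end{equation}

In a balanced solution $\Lambda=0$ at the ends of the rods. The metric (\ref{NH}) then gives the temperatures and areas
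\begin{equation}
T_i={e^{\tilde V+3\tilde u/2}\over8\pi\kappa_i}\bigg|_{\text{end of }\Gamma_i},\qquad{\cal A}_i={4\pi\kappa_i\over T_i}.
\end{equation}
On the rod, the formulas of Section 3 give $\tilde u=-(2/A_{I(i)})\ln\cosh\theta_i+o(1)$, with $\theta_i$ defined by (\ref{PAR}). For the rings and the central black hole respectively, up to factors $1+o(1)$,
\begin{equation}
T_i={\sqrt{2|z_i|}\over8\pi\kappa_i}(\cosh\theta_i)^{-3/A_{I(i)}},\qquad T_0={(\cosh\theta_0)^{-3/A_{I(0)}}\over4\pi\sqrt{\kappa_0}}.
\end{equation}

Finally, the current $\nabla u-\sum_I\Phi_Ie^{-2\xi_I}\nabla\Phi_I$ is conserved by (\ref{HM}). Its flux is $8M/3$ at infinity and $4\pi(\kappa_i+\sum_I\Phi_I^{(i)}q_I^{(i)})$ at $\Gamma_i$. This gives the exact Smarr relation
\begin{equation}
M=\sum_i\left({3\over8}T_i{\cal A}_i+\Phi^{(i)}Q_i+\Psi^{(i)}P_i\right),
\end{equation}
where $\Phi^{(i)}$ and $\Psi^{(i)}$ are the potentials on the $i$-th horizon.

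\section{Configurations that cannot be balanced}

Suppose first that there is no central black hole and that, say, $N_-=0$. Since $\gamma[X]$ vanishes on both unbounded segments of the axis, $\sum_iJ_i[X]=0$. In the sum of the terms (\ref{TEN}) the mutual contributions of the rods cancel, because $\int_{\Gamma_i}\partial_zU_l\,dz$ is antisymmetric in $i$ and $l$. Hence
\begin{equation}
\sum_i{\cal B}_i={1\over2}\sum_i\ln{z_i+\kappa_i\over z_i-\kappa_i}>0 ,
\end{equation}
which proves part (ii). In particular, the disk inside a single ring has cone angle $2\pi\sqrt{(1+\lambda)/(1-\lambda)}$ with $\lambda=\kappa_1/z_1$. This is the value found in \cite{Y}, and it is the same for all couplings and charges.

Now let $b=0$. Then $G=G_1/A_1+G_2/A_2$, where
\[
G_I=e^{-2\xi_I}dx^+dx^-,\qquad x^\pm=e^{\xi_I}\pm\sqrt{A_I}\,\Phi_I .
\]
Each factor of $X$ is a harmonic map, and $\gamma[X]=\gamma_1/A_1+\gamma_2/A_2$ with $\gamma_I\to0$ at infinity. We show that $\gamma_I\le0$. The argument is the static case of the maximum principle method of Han, Khuri, Weinstein and Xiong \cite{HKWX}, which we give under our boundary conditions.

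Since $G_I$ has signature $(1,1)$, its pull-back to the half-plane has eigenvalues $\lambda_+\ge0\ge\lambda_-$. By (\ref{QU}) and (\ref{CONF}),
\[
(\partial_\rho^2+\partial_z^2)\gamma_I+\rho^{-1}|\nabla\gamma_I|=-(\lambda_++\lambda_-)+(\lambda_+-\lambda_-)\ge0 .
\]
As in Section 2, $\gamma_I-\gamma[U_i]$ is even near $\Gamma_i$. So $\gamma_I\to-\infty$ at interior points of a rod, and its upper limit at an end is the adjacent axis value. If $\gamma_I$ were positive somewhere, the strong maximum principle would place its maximum on a segment between two consecutive rods.

On that segment (\ref{QU}) would force $G_I(X_z,X_z)\ge0$. But $\xi_I\to-\infty$ at both ends, so $\partial_z\xi_I=0$ at some point, and there $\nabla x^\pm=0$. The functions $x^\pm$ solve $\Delta x^\pm=e^{-\xi_I}|\nabla x^\pm|^2$. They are analytic, and non-constant by (\ref{ADM}). In spherical coordinates $(r,\phi)$ about that point, their first non-constant terms are thus multiples of $r^lP_l(\cos\phi)$ and $r^{l'}P_{l'}(\cos\phi)$, where $P_l$ are the Legendre polynomials and $l,l'\ge2$. By (\ref{QU}), the first non-constant term of $\gamma_I$ is a non-zero multiple of
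\[
r^{l+l'}\left(P_lP_{l'}-P_{l-1}P_{l'-1}\right).
\]
The polynomial in brackets changes sign on $[-1,1]$. For $l\ne l'$ its integral vanishes. For $l=l'$ it is positive at the zeros of $P_{l-1}$ and negative at those of $P_l$. This contradicts maximality, so $\gamma[X]\le0$.

After a reflection we may assume $N_+\ge1$. For the uppermost ring we now have $J_i[X]\ge0$. Also $J_i[V]>0$ by (\ref{TEN}), since $\tilde V$ is the potential of a positive line density lying below the rod. Hence ${\cal B}_i>0$, which proves part (iii).

\section{Conclusion}

We have shown that for every $\alpha\beta>4/3$ the theory has static, asymptotically flat solutions with any number of dyonic black rings, regular on and outside their non-degenerate horizons. The simplest examples are a Saturn and a pair of orthogonal rings. Static black holes of this theory therefore need not have a connected or a spherical horizon. In the Weyl class considered, the only arrangement which cannot be balanced for these couplings is that of coplanar rings without a central black hole, while at $\alpha\beta=4/3$ none can be.

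The construction gives thin, nearly extremal rings, with one of the two charges dominating on each horizon. We have not determined how far the solutions extend beyond this regime, nor whether they are stable. For $\alpha\beta<4/3$ we have excluded only coplanar rings without a central black hole. The sign of the long-range force suggests that no arrangement is balanced there, but this remains open.

\end{document}
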